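# A short proof of the boundary asymptotics for the Dirichlet heat kernel of a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serafin found the short-time asymptotics of the Dirichlet heat kernel of a ball, uniformly up to the boundary. We give a short, self-contained proof of both of his theorems. It uses the maximum principle with two explicit barriers, followed by one Gaussian average. The proof also improves the error terms, and the new powers of the governing parameter are optimal.

## 1. Introduction

Let $B$ be the open unit ball in $\mathbb R^n$, $n\ge2$. Let $k(t,x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$ be the free heat kernel and $k_B$ the Dirichlet heat kernel of $B$. We study the ratio
$$u_t(x,y)=\frac{k_B(t,x,y)}{k(t,x,y)},\qquad x,y\in B,\quad t>0 .$$

Write $\hat x=x/|x|$ (any unit vector if $x=0$) and $v_+=\max(v,0)$. Put
$$\delta(z)=1-|z|,\qquad h_x(z)=1-\hat x\cdot z,\qquad f(v)=1-e^{-v_+}.$$
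Thus $h_x(z)$ is the signed distance from $z$ to the hyperplane tangent to $B$ at $\hat x$, and $h_x(z)\ge\delta(z)$. Finally, let
$$m=\frac{x+y}{2},\qquad \lambda=\frac{\delta(m)}{\sqrt t},\qquad 
F=f\Big(\frac{2\delta(x)h_x(m)}{t}\Big)\,f\Big(\frac{2\delta(y)h_y(m)}{t}\Big).$$

### Known results

For fixed $x,y$ we have $u_t(x,y)\to1$ as $t\to0$. This is Kac's principle of not feeling the boundary [5, 3], for which van den Berg [2] gave a rate. Małecki and Serafin [7] determined $u_t$ up to multiplicative constants, uniformly in $x,y\in B$ for bounded $t$. Serafin [9] obtained bounds of this kind for convex $C^{1,1}$ domains.

The best uniform asymptotics known to us are Theorems 1 and 2 of Serafin [8]. They state that, with positive constants depending only on $n$,
$$|u_t(x,y)-F|\le C\lambda^{-1/2}\,u_t(x,y)\qquad\text{if }\lambda>M, \tag{S1}$$
$$\Big|u_t(x,y)-\frac{\delta(x)\delta(y)}t\Big|\le C\big(\sqrt t+\sqrt\lambda\big)\,u_t(x,y)\qquad\text{if }t<m_1,\ \lambda<m_2. \tag{S2}$$

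We know of no proof other than the one in [8]. It starts from the two-sided estimates of [7] and from an estimate inside their proof. It then uses the joint law of the exit time and place, sharp bounds for convolutions of inverse-gamma densities, and several geometric decompositions of the ball and the sphere.

### What is new

**Theorem.** *There is $C=C(n)$ such that the following hold for all $x,y\in B$ and $t>0$.*

1. *If $\lambda\ge1$, then*
$$|u_t(x,y)-F|\le C\lambda^{-2}F .$$
2. *If $\sqrt t+\lambda\le1$, then*
$$\Big|u_t(x,y)-\frac{\delta(x)\delta(y)}t\Big|\le C\big(\sqrt t+\lambda\big)\frac{\delta(x)\delta(y)}t .$$

If $|u-Q|\le\theta Q$ with $Q>0$ and $\theta\le\frac12$, then $|u-Q|\le2\theta u$. So the Theorem implies (S1) and (S2), with $\lambda^{-1/2}$ improved to $\lambda^{-2}$ and $\sqrt\lambda$ improved to $\lambda$. Section 4 shows that these two powers are optimal.

The main contribution is the proof, which occupies Sections 2 and 3. It uses no earlier estimate of $k_B$ and no exit distribution. The comparison with tangent half-spaces and the splitting at time $t/2$ are taken from [7, 8]. The new ingredient is a pair of explicit barriers that are valid on the whole ball. Their exponential form is suggested by the method of images and by the classical asymptotics for exit probabilities of Brownian bridges [6, 1].

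### Prerequisites

Besides the weak maximum principle, we use only the following basic properties of the Dirichlet heat kernel (see [4] for the maximum principle and the construction of the kernel).

* The kernel $k_B$ is nonnegative and symmetric, and has the semigroup property.
* For fixed $y\in B$, the function $R(t,x)=k(t,x,y)-k_B(t,x,y)$ solves the heat equation in $(0,\infty)\times B$. It is continuous on $[0,\infty)\times\overline B$, vanishes at $t=0$, and equals $k$ for $x\in\partial B$.

These give the usual half-space bound
$$u_t(x,y)\le f\Big(\frac{\delta(x)h_x(y)}{t}\Big). \tag{1}$$
Indeed, let $y^*$ be the reflection of $y$ in the tangent hyperplane at $\hat x$. The maximum principle gives $R\ge k(\cdot,\cdot,y^*)$, and $k(t,x,y^*)=k(t,x,y)e^{-\delta(x)h_x(y)/t}$.

## 2. Two lower bounds

In this section $y\in B$ is fixed and all spatial derivatives are taken in $x$.

**Lemma 1.** *Let $\phi\in C^2(\overline B)$ be nonnegative and vanish on $\partial B$. Put $D=\phi+(y-x)\cdot\nabla\phi$. Suppose that, for some constant $K>0$,*
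$$|\nabla\phi|^2\le D\qquad\text{and}\qquad-\Delta\phi\le KD\qquad\text{in }B.$$
*Then $u_t(x,y)\ge f\big((1/t-K)\phi(x)\big)$ for all $x\in B$ and $t>0$.*

*Proof.* Only times $t<1/K$ need to be considered. Put $g=1/t-K>0$ and $W=ke^{-g\phi}$. Since $\nabla k=k\,(y-x)/(2t)$ and $1/t=g+K$,
$$
\begin{aligned}
\frac{(\partial_t-\Delta)W}{W}
&=\frac{\phi}{t^2}+g\Delta\phi-g^2|\nabla\phi|^2+\frac gt(D-\phi)\\
&=\frac{K\phi}{t}+g^2\big(D-|\nabla\phi|^2\big)+g\,(KD+\Delta\phi)\ \ge\ 0 .
\end{aligned}
$$
Also $W\ge0$, and $W=k=R$ on $\partial B$. The maximum principle on $[\tau,t]\times\overline B$ gives $R-W\le\max_{\overline B}|R(\tau,\cdot)|$. Letting $\tau\to0$ yields $R\le W$, that is, $u_t\ge1-e^{-g\phi}$. ∎

Put $\rho(z)=(1-|z|^2)/2$. On $B$ we have $\delta/2\le\rho\le\delta$.

**Lemma 2.** *Let $C_n=8n+44$. For all $x,y\in B$ and $t>0$,*
$$u_t(x,y)\ge f\Big(\frac{\rho(x)\,(\rho(y)-nt)}{t}\Big), \tag{2}$$
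$$u_t(x,y)\ge\Big(1-\frac{C_n\,t}{\delta(y)^2}\Big)\,f\Big(\frac{\delta(x)h_x(y)}{t}\Big). \tag{3}$$

Together, (1) and (3) recover [8, Lemma 1] with an explicit constant.

*Proof.* Write
$$a=\rho(x),\qquad b=\rho(y),\qquad s=a+b,\qquad p=1-x\cdot y=s+\tfrac12|x-y|^2 .$$
Then $p\ge s\ge b$ and $0<b<1$. Moreover,
$$\nabla a=-x,\qquad\nabla p=-y,\qquad (x-y)\cdot x=p-2a,\qquad (x-y)\cdot y=2b-p .$$

**First barrier: $\phi=ab$.** Here $\nabla\phi=-bx$, so
$$D=b(p-a)\ge b^2\ge|\nabla\phi|^2,\qquad -\Delta\phi=nb\le\frac nb\,D .$$
Lemma 1 with $K=n/b$ gives (2).

**Second barrier: $\phi=abp/s$.** Put $\mu=b/s$ and $\nu=a/s$, so that $\mu+\nu=1$ and $\phi=\mu ap$. From $\nabla\mu=\mu x/s$ and $\nabla(\mu a)=-\mu^2x$ we obtain
$$
\begin{aligned}
\nabla\phi&=-\mu\,(\mu p\,x+\nu s\,y),\\
-\Delta\phi&=\mu^2\big(np+2p|x|^2/s-2\,x\cdot y\big),\\
D&=\mu ap+\mu^2p(p-2a)+\mu a(2b-p)=\mu^2\big(\mu p^2+\nu s^2+\nu(p-s)^2\big).
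\end{aligned}
$$
By convexity of the square,
$$|\nabla\phi|^2\le\mu^2(\mu p+\nu s)^2\le\mu^2(\mu p^2+\nu s^2)\le D .$$
Since $s^2+(p-s)^2\ge p^2/2$, we have $D\ge\mu^2p^2/2$. Each of $p$, $p/s$ and $1$ is at most $p^2/b^2$, so
$$-\Delta\phi\le(n+4)\frac{\mu^2p^2}{b^2}\le KD,\qquad K=\frac{2n+8}{b^2}.$$
We may assume $Kt<1$, since otherwise the right side of (3) is negative. Lemma 1 and the concavity of $f$ on $[0,\infty)$ give
$$u_t(x,y)\ge(1-Kt)\,f(\phi/t). \tag{4}$$

It remains to compare $\phi$ with $\delta h$, where $\delta=\delta(x)$ and $h=h_x(y)$. We have
$$\frac1a=\frac1\delta+\frac1{1+|x|}\le\frac1\delta+1,\qquad h-p=(x-\hat x)\cdot y\le\delta,\qquad h\ge\delta(y)\ge b .$$
Therefore
$$\frac1\phi=\frac1{ap}+\frac1{bp}\le\frac1{\delta p}+\frac2{b^2}
=\frac1{\delta h}+\frac{h-p}{\delta hp}+\frac2{b^2}\le\frac1{\delta h}+\frac3{b^2}.$$
On $(0,\infty)$ the function $v\mapsto1/f(1/v)$ has derivative $\big(2v\sinh\frac1{2v}\big)^{-2}\in(0,1)$. Hence, as $f\le1$,
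$$\frac1{f(\phi/t)}\le\frac1{f(\delta h/t)}+\frac{3t}{b^2}\le\frac{1+3t/b^2}{f(\delta h/t)} .$$
With (4), this gives $u_t(x,y)\ge\big(1-(2n+11)t/b^2\big)f(\delta h/t)$. Since $b\ge\delta(y)/2$, (3) follows. ∎

## 3. Proof of the Theorem

Let $\xi$ be a Gaussian vector with density $\pi^{-n/2}e^{-|\xi|^2}$, so that each coordinate has variance $\frac12$. Put
$$Z=m+\sqrt t\,\xi,\qquad U_x=u_{t/2}(x,Z),\qquad U_y=u_{t/2}(y,Z),$$
with $U_x=U_y=0$ when $Z\notin B$. The parallelogram law gives
$$k(t/2,x,z)\,k(t/2,z,y)=k(t,x,y)\,(\pi t)^{-n/2}e^{-|z-m|^2/t}.$$
So the semigroup property and the symmetry of $k_B$ yield
$$u_t(x,y)=\mathbb E\,[U_xU_y]. \tag{5}$$

In each regime we expand $U_x$ in a parameter $\varepsilon\le1$; the same argument applies to $U_y$. We write $O^*(\theta)$ for a quantity whose absolute value is at most $C\theta(1+|\xi|)^N$ for all $\xi\in\mathbb R^n$, with $C$ and $N$ depending only on $n$. Such a quantity has expectation $O(\theta)$.

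### Part 1

Let $\varepsilon=1/\lambda\le1$, and put
$$A_x=\frac{2\delta(x)h_x(m)}t,\qquad w_x=-\frac{\sqrt t\;\hat x\cdot\xi}{h_x(m)} .$$
Then $2\delta(x)h_x(Z)/t=A_x(1+w_x)$ and $\mathbb E\,w_x=0$. Also $|w_x|\le\varepsilon|\xi|$, because $h_x(m)\ge\delta(m)$.

For every $\xi$ we have
$$\big(1-2C_n\varepsilon^2-4\varepsilon^2|\xi|^2\big)\,f\big(A_x(1+w_x)\big)\le U_x\le f\big(A_x(1+w_x)\big). \tag{6}$$
The upper bound is (1). The lower bound is trivial if $\varepsilon|\xi|>\frac12$. Otherwise $\delta(Z)\ge\delta(m)/2$, and it follows from (3).

Next, uniformly in $A>0$ and $w\in\mathbb R$,
$$\frac{f(A(1+w))}{f(A)}=1+c(A)\,w+O(w^2),\qquad c(A)=\frac{A}{e^A-1}\in(0,1). \tag{7}$$
For $|w|\le\frac12$ this is Taylor's formula: the second derivative of the left side has absolute value at most $A^2/(2\sinh(A/2))$, which is bounded in $A$. For $|w|>\frac12$ it holds because the left side lies in $[0,1+|w|]$, by monotonicity and concavity.

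Combining (6) and (7) gives
$$U_x=f(A_x)\big(1+c(A_x)w_x+O^*(\varepsilon^2)\big).$$
Since $F=f(A_x)f(A_y)$, we get
$$U_xU_y=F\,\big(1+c(A_x)w_x+c(A_y)w_y+O^*(\varepsilon^2)\big).$$
The two linear terms have mean zero, so (5) gives $u_t(x,y)=F\,(1+O(\lambda^{-2}))$. ∎

### Part 2

Let $\varepsilon=\sqrt t+\lambda\le1$. Then both $t$ and $\delta(m)$ are at most $\varepsilon\sqrt t$. By (2) and (1),
$$f\Big(\frac{2\rho(x)\,(\rho(Z)-nt/2)}{t}\Big)\le U_x\le f\Big(\frac{2\delta(x)h_x(Z)}{t}\Big). \tag{8}$$
This also holds when $Z\notin B$, since then $\rho(Z)\le0$. We show that the two sides agree to leading order.

The concavity of $\delta$ gives $\delta(x)\le2\delta(m)$. The parallelogram law gives $|x-m|^2\le1-|m|^2\le2\delta(m)$. Hence
$$h_x(Z)-\rho(Z)=\tfrac12|Z-\hat x|^2\le\tfrac32\big(t|\xi|^2+|m-x|^2+\delta(x)^2\big)=O^*(\varepsilon\sqrt t).$$
With $\eta=-m\cdot\xi$, we also have
$$\rho(Z)=\rho(m)+\sqrt t\,\eta-\tfrac t2|\xi|^2=\sqrt t\,\big(\eta+O^*(\varepsilon)\big),$$
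$$\rho(x)=\delta(x)\big(1-\tfrac12\delta(x)\big)=\delta(x)\big(1+O(\varepsilon)\big).$$
So both arguments of $f$ in (8) have the form
$$\sigma_x\big(\eta+O^*(\varepsilon)\big),\qquad\text{where }\ \sigma_x=\frac{2\delta(x)}{\sqrt t}\le4\varepsilon .$$
Since $|f(v)-v_+|\le v^2$ and $v\mapsto v_+$ is 1-Lipschitz, it follows that
$$U_x=\sigma_x\big(\eta_++O^*(\varepsilon)\big).$$
Finally, $\eta$ is a centred Gaussian of variance $|m|^2/2$, so $\mathbb E\,\eta_+^2=|m|^2/4=\frac14+O(\varepsilon)$. By (5),
$$u_t(x,y)=\sigma_x\sigma_y\Big(\frac14+O(\varepsilon)\Big)=\frac{\delta(x)\delta(y)}t\,\big(1+O(\sqrt t+\lambda)\big).\qquad∎$$

## 4. The powers of $\lambda$ are optimal

**Part 1.** Fix $L>1$. Take $x,y$ on the same radius with $\delta(x)=\sqrt t/L$ and $\delta(y)=L\sqrt t$. Then
$$\lambda=\tfrac12(L+L^{-1}),\qquad F=f(1+L^{-2})\,f(1+L^2).$$
As $t\to0$, the bounds (1) and (2) give $u_t(x,y)\to f(1)$. But $F-f(1)\sim e^{-1}L^{-2}$ as $L\to\infty$. So $\lambda^{-2}$ cannot be replaced by $o(\lambda^{-2})$.

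**Part 2.** Fix $\lambda\in(0,1)$. Since $n\ge2$, for small $t$ we can choose $x,y$ with $\delta(x)=\delta(y)=t$ and $m=-(1-\lambda\sqrt t)\,e_1$. As $t\to0$ we have $\sigma_x\to0$ and $\rho(Z)/\sqrt t\to\lambda+\xi_1$. The lower bound in (8) gives $\liminf U_x/\sigma_x\ge(\lambda+\xi_1)_+$, and likewise for $y$. By (5), Fatou's lemma and the convexity of $v\mapsto v_+^2$,
$$\liminf_{t\to0}\frac{t\,u_t(x,y)}{\delta(x)\delta(y)}\ge4\,\mathbb E(\lambda+\xi_1)_+^2\ge1+8\lambda\,\mathbb E(\xi_1)_+=1+\frac{4\lambda}{\sqrt\pi}.$$
So the term $\lambda$ cannot be replaced by $o(\lambda)$.

## References

1. P. Baldi, Exact asymptotics for the probability of exit from a domain and applications to simulation, *Ann. Probab.* 23 (1995).
2. M. van den Berg, Heat equation and the principle of not feeling the boundary, *Proc. Roy. Soc. Edinburgh Sect. A* 112 (1989).
3. Z. Ciesielski, Heat conduction and the principle of not feeling the boundary, *Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys.* 14 (1966).
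4. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964, Chapters 2–3.
5. M. Kac, On some connections between probability theory and differential and integral equations, *Proc. Second Berkeley Symposium on Mathematical Statistics and Probability*, 1951.
6. H. R. Lerche and D. Siegmund, Approximate exit probabilities for a Brownian bridge on a short time interval, and applications, *Adv. Appl. Probab.* 21 (1989).
7. J. Małecki and G. Serafin, Dirichlet heat kernel for the Laplacian in a ball, *Potential Anal.* 52 (2020); arXiv:1612.01833.
8. G. Serafin, Feeling boundary by Brownian motion in a ball, *Asymptot. Anal.* 129 (2022), 379–412; arXiv:1909.04699. Statement numbers refer to the arXiv version.
9. G. Serafin, Laplace Dirichlet heat kernels in convex domains, arXiv:2110.06147.
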